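# Decomposing the complete graph with a hole into cycles of nearly arbitrary lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horsley and Hoyte determined when $K_{u+w}-K_u$ decomposes into cycles of prescribed lengths, provided that every length is at most $\min(u,w)$ and the longest is at most three times the second longest. We prove that, for every hole size $u$ and all $w\ge16$, the natural necessary conditions are sufficient up to explicit lower-order terms. Cycles may have length up to $\min(u+w,2w)-7$, which is within $7$ of the longest cycle in the graph, and no ratio condition is needed.

## 1. Introduction

The graph $K_{u+w}-K_u$ has vertex set $U\cup W$, where $|U|=u$ and $|W|=w$, and contains every edge that does not lie inside the *hole* $U$. It has
$$E=uw+\binom w2$$
edges. If it decomposes into cycles of lengths $m_1\le\dots\le m_\tau$, then $u$ is odd, $w$ is even, $m_1\ge3$ and $\sum m_i=E$. We call these the *basic conditions*. Writing $x^+=\max(x,0)$, the following are also necessary.

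* **(N1)** $m_\tau\le\min(u+w,2w)$.
* **(N2)** At most $\binom w2$ of the $m_i$ are odd.
* **(N3)** $\sum_i(m_i-w)^+\le uw/2$.

Conditions (N1) and (N2) appear in [6]. Condition (N3) holds because an $m$-cycle has at least $m-w$ vertices in $U$, while each vertex of $U$ lies in exactly $w/2$ cycles. It implies the remaining necessary condition listed in [6], namely $\tau\ge(u+w-1)/2$. It is strictly stronger: for $(u,w)=(7,16)$, nine 23-cycles and five 5-cycles satisfy all the necessary conditions of [6] but violate (N3).

### Previous results

Bryant, Horsley and Pettersson solved the problem for complete graphs.

**Theorem A** ([2]). *Let $3\le m_i\le n$ for all $i$. If $n$ is odd and $\sum m_i=\binom n2$, then $K_n$ decomposes into cycles of lengths $m_i$. If $n$ is even and $\sum m_i=\binom n2-\frac n2$, then $K_n$ decomposes into such cycles and a perfect matching.*

For graphs with a hole, the best general result I know of is due to Horsley and Hoyte.

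**Theorem B** ([6]). *If $w\ge10$ and $m_\tau\le\min(u,w,3m_{\tau-1})$, then the basic conditions and (N2) are sufficient.*

For cycles of a single length $m$, the general results cover even $m\le\min(u,w)$ [4] and odd $m\le\min(u+2,w-1)$ [5]. Some small values of $m$ are completely settled; see [5].

### New results

**Theorem 1.** *Let $w\ge16$ and assume the basic conditions. Suppose that*

* **(S1)** $m_\tau\le\max\{w,\ \min(u+w,2w)-7\}$;
* **(S2)** *at most $\binom w2-4w-6$ of the $m_i$ are odd, or $u\le w-11$;*
* **(S3)** $\sum_{i:\,m_i>w}(m_i-w+2)\le (u-5)^+(w-6)/2$.

*Then $K_{u+w}-K_u$ decomposes into cycles of lengths $m_1,\dots,m_\tau$.*

Each hypothesis matches the corresponding necessary condition up to lower-order terms. To compare directly with Theorem B, put
$$\theta=\frac{2E}{u+w-1}=w+\frac{uw}{u+w-1}.$$
Thus $\theta\approx 3w/2$ when $u\approx w$, and $\theta\to2w$ as $u\to\infty$.

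**Corollary 2.** *Let $w\ge16$ and $m_\tau\le\max(w,\theta-16)$, and assume (S2). Then the decomposition exists if and only if the basic conditions hold. For every odd $u$ and even $w\ge16$, this becomes false if $\theta-16$ is replaced by $\theta+5$.*

For a single length, hypothesis (S2) can be dropped. In this case $m\le\theta$ is necessary by (N3).

**Corollary 3.** *Let $u$ be odd, $w\ge18$ be even, and $3\le m\le\max(w,\theta-16)$. Then $K_{u+w}-K_u$ decomposes into $m$-cycles if and only if $m\mid E$ and, when $m$ is odd, $E/m\le\binom w2$.*

These results do not settle the narrow ranges between (S1)–(S3) and (N1)–(N3) in general. In particular, Theorem B is still needed when $w\le14$ or (S2) fails.

The proof of Theorem 1 uses Theorem A and is otherwise self-contained. Where [6] merges short cycles inside a fixed graph, we enlarge the hole two vertices at a time. At each step we open some cycles into paths and close them through the new vertices. Completing linear forests through new vertices is an idea of Hilton [3]. Lemma 4 adapts the switching method of Bryant, Horsley and Maenhaut [1], which is also used in [4–6].

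## 2. Systems and switching

Fix $W$ of even size $w$. For odd $u$, write $G_u=K_{u+w}-K_u$. All degrees in $G_u$ are even. An edge inside $W$ is *pure*.

A *piece* is either a cycle of $G_u$, or a union of one or two vertex-disjoint paths whose end vertices lie in $W$. A single vertex of $W$ counts as a *trivial* path. Each path carries two tokens, called its *ends*, one at each end vertex. A trivial path has both ends at its only vertex.

The *type* of a piece $F$ is $(\ell,k,c)$, where $\ell$ is its number of edges, $k=k(F)$ is its number of vertices in $U$, and $c$ is its number of paths, with $c=0$ for a cycle. Such a piece has $\ell-2k$ pure edges and $\ell-k+c$ vertices in $W$. A *gap* of $F$ is a vertex of $W$ not in $F$.

A *system* is a family of pieces that uses every edge of $G_u$ exactly once. Pieces without edges are allowed. At each vertex of a piece, its degree and its number of ends add up to $2$. Hence every vertex carries an even number of ends of a system. A vertex of $W$ carrying none is *free*. A system with at most $2w-2j$ ends has at least $j$ free vertices.

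For distinct $x,y\in W$, let $\Omega$ consist of the ends at $x$ or $y$, together with the edges having exactly one endpoint in $\{x,y\}$. To *move* an element of $\Omega$ is to interchange $x$ and $y$ in it, keeping it in the same piece.

**Lemma 4 (switching).** *In a system, declare some pieces to be active, each containing exactly one of $x,y$. Call the other pieces passive. Call an element of $\Omega$ a terminal if it is an edge of an active piece or an end of a passive piece.*

*For every terminal $e$ there are a second terminal $e'$ and a set $X\subseteq\Omega$, consisting of $e$, $e'$ and edges of passive pieces, with the following property. After moving all elements of $X$, every edge is still used exactly once, and every passive piece has become a piece of the same type.*

*Proof.* We define two matchings on $\Omega$. The first pairs $xz$ with $yz$ for each vertex $z\ne x,y$.

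The second covers the elements belonging to passive pieces. Regard a passive piece as a single cycle by linking its paths cyclically through auxiliary vertices, one for each path. Its ends become the edges to these auxiliary vertices. If this cycle contains just one of $x,y$, pair its two edges there. If it contains both, it consists of two $x$–$y$ arcs. For each arc other than the edge $xy$, pair its first and last edges. Moving any collection of these pairs gives a cycle again, and deleting the auxiliary vertices gives a piece of the original type.

The terminals are exactly the elements covered by just one of the matchings. So the component of $e$ in their union is a path ending at another terminal $e'$, and its interior elements are edges of passive pieces. Let $X$ be this component. Since $X$ is closed under the first matching, every edge is still used once. Since it is closed under the second, passive types are preserved. ∎

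Let $C$ be a cycle of a system, let $x\in V(C)\cap W$, and let $y$ be a gap of $C$. Optionally, choose another piece $F$ to be *protected*. It must be a cycle or a single path, and must not contain both $x$ and $y$.

To *push $C$ from $x$ to $y$* is to apply Lemma 4 with $e$ an edge of $C$ at $x$. The active pieces are $C$ and, if it contains $x$ or $y$, the protected piece. There are two outcomes.

* **Relabelling.** The terminal $e'$ is the other edge of $C$ at $x$. Then $y$ replaces $x$ in $C$, no end moves, and $F$ is unchanged.
* **Opening.** Otherwise, $C$ becomes an $x$–$y$ path. Either $e'$ is an end, which moves between $x$ and $y$, or $e'$ is an edge of $F$. In the latter case a vertex of $F$ is split into $x$ and $y$, so the number of paths of $F$ increases by one.

In both outcomes every piece keeps its values of $\ell$ and $k$, and all pieces other than $C,F$ keep their types.

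**Lemma 5.** *Let $R\subseteq W$ contain $V(C)\cap W$ and at least two gaps of $C$, one of which is $h$. Any injection $V(C)\cap W\to R$ can be carried out by pushes within $R$, each to or from $h$, unless one of these pushes opens $C$.*

*Proof.* Two relabellings, via $h$, move any vertex of $V(C)\cap W$ to any gap in $R\setminus\{h\}$, and such a gap always exists. Send the vertices to their targets one at a time, first moving any vertex occupying the target to a gap. A vertex whose target is $h$ is moved last. ∎

## 3. Closing and opening cycles

A system is *signed* if each end has a sign $+$ or $-$, and ends at the same vertex have the same sign. Ends keep their signs when moved. A piece is *strong* if it has two paths and its four ends have the same sign. It is *weak* if it is a single path whose ends have opposite signs.

**Lemma 6 (extension).** *Suppose a signed system in $G_u$ has exactly $2w$ ends, and every piece is a cycle, strong or weak. Then $G_{u+2}$ has a decomposition with one cycle for each piece. A piece with parameters $(\ell,k)$ gives a cycle with parameters*
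$$(\ell,k),\qquad(\ell+4,k+2),\qquad(\ell+2,k+1)$$
*according as it is a cycle, strong or weak.*

*Proof.* If some vertex $x$ carries at least four ends, then some vertex $y$ is free. Lemma 4, with no active pieces, moves two ends from $x$ to $y$. The system stays signed, and strong and weak pieces stay so. By repeating this, we may assume that every vertex of $W$ carries exactly two ends.

Form a multigraph on $W$ with one edge for each path, joining its end vertices. Trivial paths give loops. This multigraph is 2-regular, so we can orient the paths so that each vertex carries one head and one tail.

Add new vertices $\alpha,\beta$ to $U$. Join positive heads and negative tails to $\alpha$, and all other ends to $\beta$. Each vertex of $W$ is joined once to each of $\alpha,\beta$. The two paths of a strong piece become internally disjoint $\alpha$–$\beta$ paths, so they form one cycle. Both ends of a weak piece are joined to the same new vertex, which again gives one cycle. ∎

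The next two lemmas open cycles, and they share one idea. Either some push opens the cycle, or the cycle can be relabelled into a position where an exchange of edges opens it.

**Lemma 7 (opening with a partner).** *Let $C$ be a cycle of a system. Let $F$ be another piece that is a cycle or a single path with at least two edges. Suppose each has at least two gaps. Then there is a system in which $C$ has become a single path, $F$ has gained at most one path, and all other types are unchanged.*

*Both pieces keep their numbers of edges. They also keep their values of $k$, with one possible exception. If one has no vertex in $U$ and the other has no pure edge, then one vertex of $U$ may pass from the latter to the former, where it is adjacent to an end vertex.*

*Proof.* We push $C$ while protecting $F$. An opening finishes the proof, so assume that every push is a relabelling. In particular, $F$ never changes.

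If $C$ and $F$ have no common gap, push $C$ from a gap of $F$ to a gap of $C$. We now have a common gap $h$. By Lemma 5 with $R=W$, we can place the vertices of $V(C)\cap W$ wherever we wish.

Choose subpaths $S_C\subseteq C$ and $S_F\subseteq F$ of equal length, each with a first vertex, by the first rule that applies.

1. If $C,F$ share a vertex $\mu\in U$, take an edge of each starting at $\mu$.
2. If both have pure edges, take a pure edge of each.
3. Otherwise, take in each a two-edge path with end vertices in $W$. Choose its middle vertex in $U$ if the piece meets $U$.

Each subpath has at most two vertices of $W$ besides its first vertex, and each piece has at least two gaps. We can therefore place $C$ so that the subpaths have the same first vertex $v$ and
$$V(S_C)\cap V(F)=\{v\}=V(S_F)\cap V(C).$$
In rule 3 this uses the fact that $C,F$ share no vertex of $U$.

Exchange the two subpaths. Then $C$ becomes a path and $F$ gains one path. The values of $k$ change only under rule 3, and only in the exceptional way stated. ∎

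**Lemma 8 (opening in a signed system).** *Suppose a signed system has at most $2w-4$ ends and contains a cycle $C$ with at least three gaps. Suppose it also contains a piece $P$ such that either*

1. *$P$ is a pure edge $va$, and $C$ has a pure edge; or*
2. *$P$ is a path $v\mu a$ with $\mu\in U$.*

*Then there is a signed system in which $C$ has become a strong piece with the same number of edges, and $P$ has become a path with the same length and signs. All other pieces keep their types and signs. The value $k(C)$ does not decrease, and it is unchanged in case 1.*

*Proof.* No piece is protected. Call a push of $C$ from $x$ to $y$ *safe* if $C$ has a gap $z\ne y$ such that no two ends at $x,y,z$ have opposite signs. If a safe push opens $C$, add the trivial path $z$ to it. Give all four new ends the sign occurring at $x,y,z$, or $+$ if there is none. This finishes the proof.

So assume that every safe push is a relabelling. Then no end moves. In particular $P$ never changes, since it is determined by its ends and its vertex in $U$, if any.

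There are two free vertices $h,h'$, and we first make both of them gaps. Among any three gaps there are two, say $y,z$, that do not carry opposite signs. If $h\in V(C)$, push from $h$ to $y$, which is safe. Now $h$ is a gap. If $h'\in V(C)$, push from $h'$ to a gap other than $h$. This is safe because $h$ is a free gap.

Every push within $R=W\setminus\{h\}$ to or from $h'$ is now safe. By Lemma 5, we can place $V(C)\cap W$ anywhere in $R$. Since $C$ has at least three gaps, we can make it avoid both $a$ and $h$ while arranging the following.

* In case 1, place a pure edge of $C$ on $vh'$. Exchange it with $va$.
* In case 2 with $\mu\in V(C)$, place a neighbour of $\mu$ in $C$ on $h'$. Exchange $\mu h'$ with $\mu a$.
* In case 2 with $\mu\notin V(C)$, take a two-edge subpath of $C$ with end vertices in $W$, and place these on $v,h'$. Exchange this subpath with $P$.

In each case $C$ becomes an $a$–$h'$ path and $P$ becomes a $v$–$h'$ path. Add the trivial path $h$ to $C$. Give all ends at $a,h,h'$ the sign previously carried by $a$. The resulting system has the stated properties. ∎

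## 4. The induction

Write $w=2q$ and $u=2r+1$, so that $E=4qr+2q^2+q$. To guarantee enough gaps, we also control how many vertices of $U$ each cycle contains.

**Proposition 9.** *Let $q\ge8$, and assume the basic conditions and (S2). Suppose each entry $m_i$ has an integer quota $d_i\ge0$ such that*

* **(Q1)** *$m_i\le w$ if $d_i=0$, and $4d_i+3\le m_i\le w-1+2d_i$ if $d_i>0$;*
* **(Q2)** *$d_i\le(r-2)^+$ for all $i$, and $\sum d_i\le(q-3)(r-2)^+$.*

*Then $G_u$ decomposes into cycles $C_i$ of lengths $m_i$ with $k(C_i)\ge2d_i$.*

*Proof.* We use induction on $r$. If $r\le1$, all quotas vanish and all lengths are at most $w$. For $r=0$, apply Theorem A to $K_{w+1}$. For $r=1$, apply it to $K_{w+3}$ with one extra triangle, and delete that triangle.

Now let $r\ge2$. Call an entry *long* if it is at least $7$. Only long entries can have positive quotas. Let $t$ be the number of long entries, and let $n_j$ be the number of entries equal to $j$.

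To *shorten* a long entry is to replace $(m,d)$ by $(m',d')=(m-4,(d-1)^+)$. By (Q1),
$$4d'+3\le m'\le w-3+2d',\tag{1}$$
so shortening preserves (Q1). We record two further facts.

**Fact A.** *If we shorten at least $\min(t,q-3)$ long entries, choosing those with the largest quotas, then (Q2) holds with $r-1$ in place of $r$.*

This is trivial for $r=2$. For $r\ge3$, at most $q-3$ quotas equal $r-2$, and all of these decrease. If at least $q-3$ quotas are positive, their sum decreases by at least $q-3$. Otherwise fewer than $q-3$ positive quotas remain, each at most $r-3$.

**Fact B.** *A piece with $m'$ edges and $k\ge2d'$ has at least three gaps if it is a cycle, and at least two if it is a single path. Lemma 7 preserves the inequality $k\ge2d'$.*

The first claim follows from (1). For the second, a piece loses a vertex of $U$ only if it has no pure edge. It is then left with $k=m'/2-1\ge2d'$, again by (1).

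We distinguish three cases. Call the list *reducible* if $t\ge q$ or $t+n_4+n_6\ge q+2$.

### Case 1: the list is reducible, and $t\ne1$ or $n_6\ge2$

Select $t'$ long entries with the largest quotas, $s_6$ sixes and $s_4$ fours, where $t'+s_6+s_4=q$, as follows.

* If $t\ge q$, take $t'=q$.
* If $t<q$ and $n_6\le1$, take $t'=t$ and $s_6=0$.
* If $t<q$ and $n_6\ge2$, take $t'=\min(t,q-2)$ and $s_6=\min(n_6,q-t')$.

Reducibility ensures that there are enough fours. Moreover $s_6\ne1$, and if $t'=1$ then $s_6\ge2$.

Shorten the selected long entries and delete the selected fours. If $s_6>0$, replace the selected sixes by one entry $2s_6\in[4,w]$ with quota $0$. The sum decreases by $4q$, and the number of odd entries is unchanged. By Fact A and induction, $G_{u-2}$ has a decomposition for the new list.

If $s_6>0$, divide the new $2s_6$-cycle into $s_6$ pieces of two edges each. To do so, pair the two edges at each of its vertices in $U$, and pair up its pure edges, whose number is even. We can arrange that at least one of these pieces is a single path.

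Let $C_1,\dots,C_{t'}$ be the cycles for the shortened entries. If $t'>0$, open $C_1$ by Lemma 7. As its partner use that two-edge path if $s_6>0$, and $C_2$ otherwise. Then, for $i=2,\dots,t'$ in turn, if $C_i$ is still a cycle, open it with partner $C_{i-1}$. At that moment $C_{i-1}$ is a single path. Fact B justifies all these applications.

Add a trivial path, at a gap, to every piece that is now a single path. For each deleted four, add a piece consisting of two trivial paths. There are now exactly $q$ pieces with two paths, and all other pieces are cycles. Give every end the sign $+$ and apply Lemma 6. This restores the original lengths, and each shortened entry receives at least $2d'+2\ge2d$ vertices of $U$.

### Case 2: the list is reducible, $t=1$ and $n_6\le1$

Here $n_4\ge q$. Shorten the long entry and replace $q$ fours by one four. The sum decreases by $4q$, so induction gives a decomposition of $G_{u-2}$. Let $C$ be the cycle for the shortened entry, and let $Z$ be a 4-cycle. We turn $C$ into a strong piece and $Z$ into two weak pieces of two edges each.

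Suppose first that $Z=(v,\mu,a,z)$ with $\mu\in U$. Split $Z$ into the paths $v\mu a$ and $vza$. Make the ends at $v$ negative and those at $a$ positive. Apply Lemma 8 to $C$ with $P=v\mu a$.

Suppose instead that $Z$ lies in $W$. Apply Lemma 7 to $C$ with partner $Z$. Since every vertex carries an even number of ends, both become paths with the same end vertices. Any vertex of $U$ on the new path $Z$ is adjacent to an end vertex, so the middle vertex $b$ of $Z$ lies in $W$. Split $Z$ at $b$, and add to $C$ a trivial path at a gap other than $b$. Make the ends at $b$ negative and all others positive.

In either situation, add $q-2$ strong pieces, each consisting of two trivial paths at free vertices. There are now $2w$ ends, and Lemma 6 gives the required decomposition.

### Case 3: $t\le q-1$ and $t+n_4+n_6\le q+1$

We construct the decomposition directly, starting from $G_1$ and applying Lemma 6 in $r$ rounds. Let $J$ index the entries other than $3$ and $5$, so $|J|\le q+1$.

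**Step 1: reserving cycles for $G_1$.** Put $T=3n_3+5n_5$. Every entry satisfies $m_j\le2q+2d_j$, and at most $q-1$ entries exceed $6$. Hence
$$\sum_{j\in J}m_j\le2q(q-1)+12+2(q-3)(r-2),$$
which gives
$$T\ge2qr+6r+7q-24.\tag{2}$$
In particular $T\ge11q-12\ge8q$, so $n_3\ge q$ or $n_5\ge q$. Set aside $q$ threes or $q$ fives, and call them *reserved*.

Let $n_3',n_5'$ count the remaining threes and fives. A *unit* is one of these fives or a pair of these threes. The number of disjoint units available is
$$N=\left\lfloor\frac{n_3'}2\right\rfloor+n_5'
=\left\lfloor\frac{2n_3'+4n_5'}4\right\rfloor
\ge\left\lfloor\frac{T-5q}6\right\rfloor.\tag{3}$$

**Step 2: planning the rounds.** For $j\in J$, put $A_j=\min\{r,\lfloor(m_j-3)/4\rfloor\}$. By (Q1) and (Q2), we can choose integers $a_j$ with
$$d_j\le a_j\le A_j,\qquad \sum_Ja_j=\min\Big\{\sum_JA_j,\ (q-3)r\Big\}.$$
Cycle $j$ will be extended in $a_j$ rounds. Put $D=qr-\sum_Ja_j$. We claim that $N\ge D$.

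If $\sum_Ja_j=(q-3)r$, then $D=3r$. By (2) and $q\ge8$, we have $T-5q\ge22r-8\ge18r$, so the claim follows from (3).

Otherwise $a_j=A_j$ for all $j$. Each $j\in J$ then satisfies
$$m_j\le4a_j+6,\qquad\text{or}\qquad a_j=r\ \text{ and }\ m_j\le2q+2r-4.\tag{4}$$

Suppose $r\le q-6$. By (4),
$$\sum_J(m_j-6a_j)\le(q+1)\max(6,\,2q-4r-4)\le2q(q-r-2).$$
Therefore
$$T-5q-6D=2q(q-r-2)-\sum_J(m_j-6a_j)\ge0,$$
and (3) gives the claim.

Suppose $r\ge q-5$. Then (4) gives $m_j\le4a_j+6$ for every $j\in J$, so $T\ge4D+2q^2-5q-6$. Since $u\ge w-9$, condition (S2) gives $n_3+n_5\le2q^2-9q-6$. Thus
$$2n_3'+4n_5'\ge T-(n_3+n_5)-4q\ge4D,$$
and (3) again gives the claim.

Now write down each $j\in J$ exactly $a_j$ times consecutively, and deal this sequence cyclically to the $r$ rounds. Round $i$ receives $t_i\le q-3$ indices, and they are distinct because $a_j\le r$. Give round $i$ a further $q-t_i$ units, say $z_i$ pairs of threes and $f_i$ fives. This uses $D\le N$ units in total. Note that $3\le2z_i+f_i\le w$.

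**Step 3: decomposing $G_1$.** By Theorem A, decompose the complete graph on $W$ into a perfect matching $I$ and the following cycles:

* a cycle $C_j$ of length $m_j-4a_j$ for each $j\in J$;
* a cycle $Z_i$ of length $2z_i+f_i$ for each round $i$;
* a cycle for each three or five that is neither reserved nor assigned to a round;
* a Hamilton cycle $H$, if the reserved entries are fives.

All these lengths lie in $[3,w]$. Their sum is $E-4qr-3q=\binom w2-q$, as Theorem A requires.

Add the first vertex $\infty$ of $U$. If threes were reserved, form the triangles $(\infty,x,y)$ for $xy\in I$. If fives were reserved, orient $H$, write $x^*$ for the successor of $x$, and form the 5-cycles $(\infty,x^*,x,y,y^*)$ for $xy\in I$. (This uses Kotzig's classical decomposition of a cubic graph with a perfect matching into three-edge paths.) We have now decomposed $G_1$ into cycles.

**Step 4: carrying out round $i$.** Earlier rounds preserve the type of $Z_i$, so it still lies in $W$. Split it into single-edge pieces. Assign signs to its vertices, and hence to the ends there, so that exactly $2z_i$ of its edges join opposite signs. This is possible because $2z_i$ is even. These $2z_i$ pieces are weak, and the system has $4z_i+2f_i$ ends.

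Consider an index $j$ dealt to this round, and suppose $C_j$ has been extended $g\le a_j-1$ times so far. It has $m_j-4a_j\ge3$ pure edges and $2g$ vertices in $U$. By (Q1) and $a_j\ge\max(d_j,1)$, its number of vertices in $W$ is
$$m_j-4a_j+2g\le m_j-2a_j-2\le w-3.$$

Apply Lemma 8 to each of these $t_i$ cycles in turn, taking any single-edge piece as $P$. Before each application there are at most $4z_i+2f_i+4(t_i-1)\le2w-4$ ends. Then make each of the $f_i$ single-edge pieces with equal signs strong, by adding a trivial path of the same sign at a free vertex.

There are now $4(z_i+f_i+t_i)=2w$ ends. Lemma 6 turns the weak pieces into $2z_i$ triangles and the short strong pieces into $f_i$ five-cycles. It also adds four edges and two vertices of $U$ to each selected $C_j$.

After $r$ rounds we have the required decomposition of $G_u$, with $k(C_j)=2a_j\ge2d_j$ for all $j\in J$. ∎

## 5. Proofs of the main results

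*Proof of Theorem 1.* Put $d_i=0$ if $m_i\le w$, and $d_i=\lceil(m_i-w+1)/2\rceil$ otherwise. In the latter case,
$$m_i-w+1\le2d_i\le m_i-w+2.$$
By (S1), this gives $4d_i+3\le2m_i-2w+7\le m_i$ and $2d_i\le u-5=2(r-2)$. By (S3), $\sum d_i\le(q-3)(r-2)^+$. Thus (Q1) and (Q2) hold, and Proposition 9 applies. ∎

*Proof of Corollary 2.* If $m_\tau\le w$, then (S1) and (S3) are immediate. Otherwise $m_\tau\le\theta-16$. Since $\theta\le\min(u+w,2w)$, condition (S1) holds, $u>5$, and $m_\tau\le\theta(w-2)/(w+6)$. Hence
$$\sum_{m_i>w}(m_i-w+2)\le E\Big(1-\frac{w-2}{m_\tau}\Big)
\le\frac{uw}2-3(u+w-1)\le\frac{(u-5)(w-6)}2.$$
This is (S3), so Theorem 1 applies.

For sharpness, let $s=(u+w-3)/2$. Then $E/s<\theta+3$. Write $E$ as a sum of $s$ integers, each within $2$ of $E/s$ and at most one of them odd. This list satisfies the basic conditions and (S2), and its entries are less than $\theta+5$. No decomposition exists, because each vertex of $W$ must lie in $s+1$ cycles. ∎

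*Proof of Corollary 3.* Necessity is clear. By Corollary 2, we may assume that $m$ is odd and that $\tau=E/m>\binom w2-4w-6\ge q$. Conditions (S1) and (S3) hold as above, so the quotas used for Theorem 1 satisfy (Q1) and (Q2). If the common quota $d$ is positive, then $m\le2w-16$, and hence $m\ge4d+7$. This inequality survives shortening for as long as the quota stays positive.

While $u\ge w-9$ and some entry is at least $11$, shorten the $q$ largest entries and decrease $u$ by $2$. The entries always differ by at most $4$, so all of them are long at such a step. The largest entries also have the largest quotas. Each step is therefore the reduction of Case 1 with $t'=q$. Reversing that reduction did not use (S2), so it suffices to decompose the final list subject to its quotas.

If the process stops with $u\le w-11$, apply Proposition 9. Otherwise $u\ge w-9\ge9$, all entries lie between $3$ and $9$, and all quotas vanish. There are still $\tau\le\binom w2$ odd entries, so Theorem B applies. ∎
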